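\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\T}{\Theta}
\newcommand{\e}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The coniveau of the theta divisor]{The coniveau of the theta divisor and the Chow ring of a very general abelian variety}
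\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C30; Secondary 14C25, 14D05, 14K12}

\begin{abstract}
For a very general principally polarized abelian variety $(A,\T)$ of dimension $g\geq 4$, we determine all rational linear relations among the integrals of the holomorphic $g$-form over chains with boundary in $\T$. We deduce that the general Hodge conjecture for the main part of the primal cohomology of $\T$ follows from one explicit identity between zero-cycles on $A$. We also show that a family of curves solving this case of the conjecture must give uncountably many classes in the Chow group of $A$ modulo products of divisors. The conjecture itself remains open for $g\geq 6$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $j:\T\hookrightarrow A$ be a smooth symmetric theta divisor in a complex principally polarized abelian variety ({\em ppav}) of dimension $g\geq 4$. The part of the cohomology of $\T$ which is not accounted for by $A$ is the primal cohomology
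\[
\bK:=\Ker\bigl(j_*:H^{g-1}(\T,\bQ)\lra H^{g+1}(A,\bQ)\bigr).
\]
Put $\e:=(-1)^g$. The involution $\iota=-1$ splits $\bK$ into its $\e$-eigenspace $\bK'$ and its $(-\e)$-eigenspace $\bK''$. The Hodge structure $\bK'$ has level $g-3$, while $\bK''$ has level at most $g-5$ (see Section \ref{secpair}). According to the general Hodge conjecture, $\bK$ should be {\em supported on a divisor}, that is, it should restrict to zero on a dense Zariski open subset of $\T$.

For general $A$ this is a theorem of Izadi and van Straten \cite{IvS} when $g=4$, and of Izadi, Tam\'as and Wang \cite{ITW} when $g=5$. Both proofs use families of curves coming from Prym presentations, which a general ppav of dimension $g\geq 6$ does not have. The two eigenspaces are studied in \cite{IW, CDI}, and the motive attached to $\bK$ in \cite{Di}.

The problem addressed here is the conjecture in arbitrary dimension. {\em We fall short of settling it: we do not prove it for any $g\geq 6$.} What we prove, for all $g\geq 4$, is a sufficient condition and an obstruction, both stated in the Chow ring of $A$. They rest on the following unconditional result, in which $\omega$ is a nonzero holomorphic $g$-form on $A$.

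\begin{theorem}\label{thmperiods}
If $(A,\T)$ is very general, then the map
\[
H_g(A,\T;\bQ)^{\iota=\e}\lra\bC,\qquad \Gamma\longmapsto\int_\Gamma\omega
\]
is injective.
\end{theorem}

The integral vanishes on the other eigenspace because $\iota^*\omega=\e\omega$. So the theorem describes all relations among the relative periods of $\omega$. It turns the conjecture for $\bK'$ into a statement of the same kind as Abel's theorem.

\begin{corollary}\label{corabel}
For $(A,\T)$ very general, the following are equivalent.
\begin{enumerate}
\item $\bK'$ is supported on a divisor.
\item There is a dense Zariski open subset $U\subset\T$ such that the integral of $\omega$ over every rational $g$-chain with boundary in $U$ equals its integral over some class in $H_g(A,\bQ)$.
\end{enumerate}
\end{corollary}

Denote by $*$ the Pontryagin product. Bloch \cite{Bl} showed that $(\{x\}-\{0\})^{*(g+1)}=0$ for every $x\in A$. Voisin \cite{V2} showed that the points for which the $g$-th power already vanishes form a set of dimension at most $g-1$. Our sufficient condition is that this set contains $\T$.

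\begin{theorem}\label{thmzero}
Let $(A,\T)$ be very general, and assume that
\begin{equation}\label{eqS}
(\{x\}-\{0\})^{*g}=0\quad\text{in }\CH_0(A)_\bQ\quad\text{for all }x\in\T.
\end{equation}
Then $\bK'$ is supported on a divisor.
\end{theorem}

The argument of Bloch and Srinivas \cite{BS} would give this conclusion from rational equivalences on $\T$. The point of Theorem \ref{thmzero} is that a rational equivalence on $A$ suffices.

In the other direction, let $D^\bullet(A)\subset\CH^\bullet(A)_\bQ$ be the subring generated by all divisor classes, including those in $\Pic^0A$. By a family of $1$-cycles on $\T$ we mean a class $Z\in\CH^{g-2}(B\times\T)_\bQ$, where $B$ is smooth, projective and connected. It induces a map $Z^*:H^{g-1}(\T)\to H^{g-3}(B)$, the transpose of its Abel--Jacobi map.

\begin{theorem}\label{thmcurves}
Let $(A,\T)$ be very general, and let $Z$ be a family of $1$-cycles on $\T$ such that $Z^*$ is nonzero on $\bK^{g-2,1}$. Then the cycles $j_*Z_b$, for $b\in B$, represent uncountably many classes in $\CH^{g-1}(A)_\bQ/D^{g-1}(A)$.
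\end{theorem}

In particular, curves whose classes in $A$ are polynomials in divisors cannot generate $\bK'$. Applied to the known families, the theorem gives

\begin{corollary}\label{cor45}
For a very general ppav $A$ of dimension $g=4$ or $5$, the algebraically trivial $1$-cycles span a subspace of uncountable dimension in $\CH^{g-1}(A)_\bQ/D^{g-1}(A)$.
\end{corollary}

This should be compared with the work of Ceresa \cite{Ce} for $g=3$ and of Fakhruddin \cite{Fa} for $g=5$, where $1$-cycles outside $D^\bullet(A)$ are detected modulo algebraic equivalence. The use of vanishing cycles to control integrals over chains goes back to Griffiths \cite{Gr}.

The paper is arranged as follows.

In Section \ref{secpair} we describe the mixed Hodge structure on $H^g(A,\T)$. In Section \ref{secproduct} we specialize $A$ to a product, and deduce that $\bK$ has no monodromy invariants over the Siegel space.

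In Section \ref{secnodal} we let $\T$ acquire nodes, and prove Theorem \ref{thmperiods} and Corollary \ref{corabel}.

In Section \ref{secmotives} we convert Theorem \ref{thmperiods} into a vanishing criterion for correspondences. The remaining statements are deduced from it in Section \ref{seccycles}.

\begin{remark}
The identity \eqref{eqS} is expected to hold. Let $I\subset\CH_0(A)_\bQ$ be the ideal of cycles of degree $0$. Since $A$ and $\T$ have the same holomorphic forms in degrees less than $g$, the Bloch--Beilinson conjectures predict that $\CH_0(\T)_\bQ\to\CH_0(A)_\bQ/I^{*g}$ is injective. By \cite{Be},
\[
\CH_0(A)_\bQ=j_*j^*\CH_1(A)_\bQ\oplus I^{*g}.
\]
Injectivity would therefore put every point $x$ of $\T$ in the first summand. The component of $\{x\}$ in the second summand is $(\{x\}-\{0\})^{*g}/g!$.
\end{remark}

\section*{Notation and Conventions}

\begin{enumerate}
\item Homology, cohomology and Chow groups have rational coefficients unless others are indicated. The Hodge filtration is denoted $F^\bullet$.

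\item For $\tau$ in the Siegel space $\cH_g$, we write $A_\tau$ for the corresponding ppav, $\T_\tau$ for the zero divisor of Riemann's function $\vartheta(z,\tau)$, and $\omega=dz_1\wedge\dots\wedge dz_g$. Every symmetric theta divisor on $A_\tau$ is a translate of $\T_\tau$ by a $2$-torsion point. Such translations commute with $\iota$ and fix $\omega$, so it is enough to prove Theorem \ref{thmperiods} for $\T_\tau$.

\item We denote by $\cH_g^\circ$ the set of $\tau$ for which $\T_\tau$ is smooth. It is the complement of a proper analytic subset, hence is connected. The primal cohomology groups form a local system $\bK_g$ on $\cH_g^\circ$.

\item {\em Very general} means that $\tau$ avoids a countable union of locally closed analytic subsets of positive codimension. We always include the conditions that $\T$ is smooth and that $A$ has Picard number $1$.

\item Multiplication by $n$ on $A$ is denoted $[n]$.
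\end{enumerate}

\section{The cohomology of the pair $(A,\T)$}\label{secpair}

Let $P\subset H^g(A)$ be the kernel of cup product with the class of $\T$. By the Lefschetz theorems, $H^{g-1}(\T)=j^*H^{g-1}(A)\oplus\bK$ and $j_*:H^g(\T)\to H^{g+2}(A)$ is an isomorphism. So $P$ is also the kernel of $j^*$, and we have an exact sequence of mixed Hodge structures
\[
0\lra\bK\lra H^g(A,\T)\stackrel{p}{\lra}P\lra0.
\]
The involution $\iota$ acts by $\e$ on $P$ and by $-\e$ on $H^{g-1}(A)$. Thus $\bK'$ is the whole $\e$-eigenspace of $H^{g-1}(\T)$, and $V:=H^g(A,\T)^{\iota=\e}$ fits in the exact sequence
\begin{equation}\label{eqV}
0\lra\bK'\lra V\stackrel{p}{\lra}P\lra0.
\end{equation}

As a differential form, $\omega$ restricts to zero on $\T$. Integration of $\omega$ over relative cycles therefore defines a class $\tilde\omega\in F^gV_\bC$, with $p(\tilde\omega)=[\omega]$. The injectivity in Theorem \ref{thmperiods} is equivalent to the following property:
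\begin{equation}\label{eqmin}
\text{if }W\subset V\text{ is a $\bQ$-subspace and }\tilde\omega\in W_\bC,\text{ then }W=V.
\end{equation}

By \cite{IvS}, we have $\bK^{g-1,0}=0$ and $\bK^{g-2,1}\neq0$. The next lemma, for which see also \cite{CDI}, gives the levels stated in the introduction.

\begin{lemma}\label{lemlevel}
The space $\bK^{g-2,1}$ is contained in $\bK'_\bC$.
\end{lemma}

\begin{proof}
We have $H^i(A,\Omega_A^k(m\T))=0$ for $i,m>0$. By Griffiths' description of the Hodge filtration through the order of poles \cite[Section 6.1]{V1}, the space $F^{g-2}\bK_\bC$ consists of the residues of the forms $f\omega$ with $f\in H^0(A,\mathcal O_A(2\T))$. All these rational functions $f$ are even, so $\iota$ acts on the residues by $\e$.
\end{proof}

\section{The degeneration to a product}\label{secproduct}

\begin{proposition}\label{propinv}
For every $g\geq2$, the local system $\bK_g$ has no nonzero section over $\cH_g^\circ$.
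\end{proposition}

The proof is by induction on $g$ and uses two lemmas.

\subsection{The extension of invariant classes}
Let $f:\cT\to\cH_g$ be the family of theta divisors, and put $R:=R^{g-1}f_*\bQ$. Let $\Omega\supset\cH_g^\circ$ be the open set of those $\tau$ such that the total space $\cT$ is smooth at every point of $\T_\tau$.

\begin{lemma}\label{lemextend}
Every section of $R$ over $\cH_g^\circ$ extends to a section of $R$ over $\Omega$.
\end{lemma}

\begin{proof}
The family $f$ is pulled back, by a covering map, from a projective family over a smooth moduli space of ppav's with level structure. The sets $\cH_g^\circ$ and $\Omega$ are preimages of Zariski open subsets. We apply the decomposition theorem \cite[6.2.5]{BBD} over the second of these subsets and pull the result back. It shows that $Rf_*\bQ|_\Omega$ has a direct summand which is a shift of the intermediate extension of $R|_{\cH_g^\circ}$.

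Let $i:\cH_g^\circ\hookrightarrow\Omega$ be the inclusion. The lowest cohomology sheaf of this summand is $i_*i^*R$, placed in degree $g-1$. Hence there is a morphism $i_*i^*R\to R|_\Omega$ which is an isomorphism over $\cH_g^\circ$. Sections of $i_*i^*R$ over $\Omega$ are the same as sections of $R$ over $\cH_g^\circ$, and the lemma follows.
\end{proof}

\subsection{The special fiber}
Assume $g\geq3$ and fix $t\in\cH_1$. Embed $\cH_{g-1}^\circ$ in $\cH_g$ by $\tau'\mapsto\operatorname{diag}(\tau',t)$, and call the image $S$. Over a point of $S$ we have
\[
A_0=A'\times E,\qquad \T_0=(\T'\times E)\cup(A'\times\{o\}),
\]
where $\T'\subset A'$ is smooth and $o$ is the zero of the theta function of $E$.

\begin{lemma}\label{lemproduct}
We have $S\subset\Omega$. The cokernel of the restriction map from the constant sheaf $H^{g-1}(A_0)$ to $R|_S$ is $\bK_{g-1}\otimes H^1(E)$.
\end{lemma}

\begin{proof}
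The singular points of $\T_0$ are the points $(x,o)$ with $x\in\T'$. At such a point the heat equation gives, for $k<g$,
\[
2\pi\sqrt{-1}\,\frac{\partial\vartheta}{\partial\tau_{kg}}
=\frac{\partial^2\vartheta}{\partial z_k\partial z_g}
=\frac{\partial\vartheta}{\partial z_k}(x,\tau')\cdot\frac{\partial\vartheta}{\partial z}(o,t).
\]
The last factor is nonzero. Since $\T'$ is smooth, the factor before it is nonzero for some $k$. Hence $\cT$ is smooth along $\T_0$.

The subspace $A'\times\{o\}$ is a retract of $\T_0$, and by excision the relative cohomology of this pair is that of $\T'\times(E,o)$. Therefore
\[
H^{g-1}(\T_0)=H^{g-1}(A')\oplus\bigl(H^{g-2}(\T')\otimes H^1(E)\bigr)\oplus\bigl(H^{g-3}(\T')\otimes H^2(E)\bigr).
\]
This is compatible with the K\"unneth decomposition of $H^{g-1}(A_0)$ and with monodromy along $S$. We conclude by the isomorphisms $H^{g-3}(\T')\cong H^{g-3}(A')$ and $H^{g-2}(\T')\cong H^{g-2}(A')\oplus\bK_{g-1}$.
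\end{proof}

\subsection{Proof of Proposition \ref{propinv}}
For $g=2$, a smooth theta divisor is a curve with Jacobian $A$, so $\bK_2=0$. Let $g\geq3$ and let $\alpha$ be a section of $\bK_g$. By Lemma \ref{lemextend}, it extends to a section $\tilde\alpha$ of $R$ over $\Omega$. By Lemma \ref{lemproduct} and the induction hypothesis, the image of $\tilde\alpha|_S$ in $\bK_{g-1}\otimes H^1(E)$ is zero.

Choose $\tau_0\in S$. The stalk of $R$ at $\tau_0$ is $H^{g-1}(\T_0)$, so the germ of $\tilde\alpha$ at $\tau_0$ comes from a class in $H^{g-1}(A_0)$. It follows that $\alpha_\tau\in j^*H^{g-1}(A_\tau)$ for $\tau\in\cH_g^\circ$ close to $\tau_0$. As $\alpha_\tau$ is also primal, it vanishes. Since $\cH_g^\circ$ is connected, $\alpha=0$. \qed

\section{The degeneration to a nodal theta divisor}\label{secnodal}

From now on $g\geq4$. We use the following description of the locus of singular theta divisors (\cite{De}; see also \cite{CvdG}). In the moduli space of ppav's it is a divisor with two irreducible components. At a general point of the first, the theta divisor has a single singular point, an ordinary double point fixed by $\iota$. At a general point of the second, it has exactly two singular points, which are ordinary double points exchanged by $\iota$.

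\subsection{The local monodromy}
Let $t\mapsto\tau(t)$ be a small disc transverse to $\cH_g\setminus\cH_g^\circ$ at a general point $\tau(0)$ of one of its components. Let $T$ be the monodromy of the punctured disc acting on $H_g(A_t,\T_t)$.

\begin{lemma}\label{lemthimble}
Let $\Gamma\in H_g(A_t,\T_t)^{\iota=\e}$. If $\int_{T\Gamma-\Gamma}\omega$ vanishes identically in $t$, then $T\Gamma=\Gamma$.
\end{lemma}

\begin{proof}
Let $x$ be a node of $\T_0$. By the Morse lemma with parameters, there are coordinates $u_1,\dots,u_g$ near $x$, depending holomorphically on $t$, in which
\[
\vartheta(z,\tau(t))=u_1^2+\dots+u_g^2-\varphi(t).
\]
Here $\varphi(0)=0$, and $\varphi(t)\neq0$ for $t\neq0$. Let $B_x$ be a Milnor ball at $x$. The group $H_g(B_x,B_x\cap\T_t)$ has rank $1$ and is generated by the real ball
\[
\Delta:=\{\sqrt{\varphi(t)}\,v\ :\ v\in\bR^g,\ |v|\leq1\},
\]
whose boundary is the vanishing sphere. As $\omega$ is a unit times $du_1\wedge\dots\wedge du_g$, we have
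\begin{equation}\label{eqthimble}
\int_\Delta\omega=c\,\varphi(t)^{g/2}(1+o(1)),\qquad c\neq0.
\end{equation}

The family of pairs $(A_t,\T_t)$ is topologically trivial over the whole disc outside the Milnor balls. So $T\Gamma-\Gamma$ is represented by relative cycles inside these balls. The nodes form a single orbit under $\iota$, hence $T\Gamma-\Gamma$ is a combination of $\Delta$ and $\iota_*\Delta$. It belongs to the $\e$-eigenspace, so
\[
T\Gamma-\Gamma=a(\Delta+\e\,\iota_*\Delta)
\]
for some $a\in\bQ$. The integral of $\omega$ over the right side is $2a\int_\Delta\omega$. By \eqref{eqthimble}, $a=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmperiods}}
Over the universal cover of $\cH_g^\circ$, identify all the spaces $H_g(A_\tau,\T_\tau)^{\iota=\e}$ with a single $\bQ$-vector space $V^\vee$. Each $\Gamma\in V^\vee$ gives a holomorphic function $I_\Gamma=\int_\Gamma\omega$ on this cover. Put
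\[
N:=\{\Gamma\in V^\vee\ :\ I_\Gamma\equiv0\}.
\]
Since $V^\vee$ is countable, it suffices to prove $N=0$.

The form $\omega$ is single-valued over $\cH_g$, so $N$ is stable under $\pi_1(\cH_g^\circ)$. As $\cH_g$ is simply connected, this group is generated by conjugates of the loops considered in Lemma \ref{lemthimble}. If $T$ is such a generator and $\Gamma\in N$, then $T\Gamma-\Gamma\in N$, and the lemma gives $T\Gamma=\Gamma$. Thus every $\Gamma\in N$ is monodromy invariant.

The boundary $\partial\Gamma$ lies in the kernel of $H_{g-1}(\T_\tau)\to H_{g-1}(A_\tau)$, which Poincar\'e duality identifies with the primal cohomology. By Proposition \ref{propinv}, $\partial\Gamma=0$. So $\Gamma$ is the image of a class $\gamma\in H_g(A)$, and $\gamma$ annihilates the line $H^{g,0}(A_\tau)$ for all $\tau\in\cH_g$.

These lines span a nonzero subspace of $P_\bC$ stable under $Sp(2g,\bR)$. Since $P_\bC$ is an irreducible representation, they span $P_\bC$. Hence $\gamma$ annihilates $P$, which is the image of $H^g(A,\T)$ in $H^g(A)$. This means that $\Gamma=0$. \qed

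\subsection{Proof of Corollary \ref{corabel}}
In both conditions we may shrink the open set $U$ and assume $\iota(U)=U$. For a chain $\Gamma$, put $\Gamma':=\frac12(\Gamma+\e\,\iota_*\Gamma)$. Then $\omega$ has the same integral over $\Gamma$ and $\Gamma'$.

Suppose that $\bK'$ vanishes on $U$, and let $\Gamma$ have its boundary in $U$. The class of $\partial\Gamma'$ lies in $H_{g-1}(\T)^{\iota=\e}$, which is dual to $\bK'$, and it annihilates $\bK'$. So it is zero, and the relative class of $\Gamma'$ comes from $H_g(A)$. This gives (2).

Conversely, assume (2) and let $c$ be a $(g-1)$-cycle in $U$. Since $\iota$ acts by $-\e$ on $H_{g-1}(A)$, we have $c'=\partial\Gamma$ for a chain $\Gamma=\Gamma'$ in $A$. By (2) and Theorem \ref{thmperiods}, the relative class of $\Gamma$ comes from $H_g(A)$. So $c'$ is homologous to zero in $\T$. A class in $\bK'$ takes the same value on $c$ and $c'$, hence vanishes on $c$. This gives (1). \qed

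\section{A vanishing criterion for correspondences}\label{secmotives}

\subsection{General facts about motives}
We work in Voevodsky's triangulated category of geometric motives over $\bC$, with rational coefficients. The covariant motive of a smooth variety $Y$ is denoted $M(Y)$. We need two facts.

\begin{enumerate}
\item If $W$ is smooth and $Y$ is smooth and projective of dimension $m$, then
\[
\Hom\bigl(M(W)(k)[2k],M(Y)\bigr)=\CH^{m-k}(W\times Y).
\]
This identification is compatible with pull-back in $W$ and with the action of correspondences in $Y$ \cite{Vo}.

\item The Hodge realization \cite{Hu} gives a contravariant cohomological functor $N\mapsto H^\bullet(N)$ to rational mixed Hodge structures. On smooth varieties, on pairs of smooth varieties and on correspondences, it gives the usual groups and maps. Moreover $H^i(N(1)[2])=H^{i-2}(N)(-1)$.
\end{enumerate}

\subsection{The criterion}

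\begin{proposition}\label{propcrit}
Let $(A,\T)$ be very general. Let $e$ be an endomorphism of $M(A)$ which commutes with $\iota$ and satisfies $e^*[\omega]=[\omega]$. Let $u:N\to M(\T)$ be a morphism such that
\[
e\circ j\circ u=0\qquad\text{and}\qquad F^gH^{g-1}(N)_\bC=0.
\]
Then $u^*$ vanishes on $\bK'$.
\end{proposition}

\begin{proof}
Replace $u$ by $\frac12(u+\e\,\iota\circ u)$. This changes neither the hypotheses nor the restriction of $u^*$ to $\bK'$, and now $u^*j^*$ vanishes on $H^{g-1}(A)$.

Let $C$ be a cone of $j\circ u$. Complete $u$ and the identity of $M(A)$ to a morphism from the triangle defining $C$ to the triangle defining the cone of $j$. Its realization is a commutative diagram of mixed Hodge structures with exact rows
\[
\begin{CD}
H^{g-1}(\T) @>>> H^g(A,\T) @>{p}>> H^g(A)\\
@V{u^*}VV @V{r}VV @|\\
H^{g-1}(N) @>{\delta}>> H^g(C) @>{q}>> H^g(A).
\end{CD}
\]
The map $\delta$ is injective, because its kernel is $u^*j^*H^{g-1}(A)$. By strictness and our hypothesis on $N$, the map $q$ is injective on $F^gH^g(C)_\bC$.

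Since $e\circ j\circ u=0$, the morphism $e$ factors through a morphism $s:C\to M(A)$. Then $q\circ s^*=e^*$. The classes $r(\tilde\omega)$ and $s^*[\omega]$ both lie in $F^gH^g(C)_\bC$, and both are sent to $[\omega]$ by $q$. They are therefore equal.

In other words, the $\bQ$-linear map $r-s^*\circ p$ kills $\tilde\omega$. By \eqref{eqmin} it vanishes on all of $V$. By \eqref{eqV} it agrees with $\delta\circ u^*$ on $\bK'$. As $\delta$ is injective, $u^*\bK'=0$.
\end{proof}

\section{The cycles on the abelian variety}\label{seccycles}

\subsection{Proof of Theorem \ref{thmzero}}
Consider the correspondence
\[
e:=\frac1{g!}\sum_{n=0}^g(-1)^{g-n}\binom gn[n].
\]
It commutes with $\iota$. It acts as the identity on $H^g(A)$, since $[n]^*$ acts there by $n^g$ and the $g$-th finite difference of $n^g$ is $g!$.

The fiber of $e\circ j\in\CH^g(\T\times A)$ over $x\in\T$ is $(\{x\}-\{0\})^{*g}/g!$, which is zero by \eqref{eqS}. By the spreading argument of Bloch and Srinivas (\cite{BS}; see \cite[Section 10.2]{V1}), the class $e\circ j$ vanishes on $U\times A$ for some dense Zariski open $U\subset\T$.

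We have $F^gH^{g-1}(U,\bC)=0$. Proposition \ref{propcrit}, applied to $M(U)\to M(\T)$, shows that $\bK'$ restricts to zero on $U$. \qed

\subsection{Proof of Theorem \ref{thmcurves}}
Suppose that the cycles $j_*Z_b$ represent only countably many classes modulo $D^{g-1}(A)$. Choose points $b_1,b_2,\dots$ of $B$ representing all of them. Choose a countable algebraically closed subfield $k\subset\bC$ over which $A$, $\T$, $B$, $Z$ and the $b_i$ are defined. Let $b\in B(\bC)$ be generic over $k$. For some $i$ we have
\[
j_*(Z_b-Z_{b_i})\in D^{g-1}(A).
\]
The constant family $B\times Z_{b_i}$ acts by zero on $H^{g-1}(\T)$, because $g-1>2$. After subtracting it from $Z$, we may assume that $j_*Z_b\in D^{g-1}(A)$.

Let $\theta\in\CH^1(A)$ be the class of $\T$. Since $A$ has Picard number $1$, the class $j_*Z_b$ is a polynomial in $\theta$ and finitely many elements of $\Pic^0A$. Spread out these elements, and the rational equivalence, over a finitely generated $k$-subalgebra of $\bC$. Then extend scalars from $k$ to $\bC$. We obtain a smooth connected variety $B'$ and a dominant morphism $B'\to B$, such that the pull-back of $j_*Z$ to $B'\times A$ is a linear combination of monomials
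\begin{equation}\label{eqmon}
\theta^{g-1-m}\,\delta_1\cdots\delta_m,\qquad 0\leq m\leq g-1.
\end{equation}
Here each $\delta_l$ is the pull-back of the Poincar\'e class by a morphism $B'\to\Pic^0A$. For multiplication on the second factor we have $[n]^*\theta=n^2\theta$ and $[n]^*\delta_l=n\delta_l$.

By Deninger and Murre \cite{DM}, the Chow motive of $A$ is a direct sum of motives $h^i(A)$ on which $[n]^*$ acts by $n^i$. By K\"unnemann \cite{Ku}, $h^g(A)$ is the direct sum of the image of $h^{g-2}(A)$ under multiplication by $\theta$ and of a motive whose realization is $P$. Let $e\in\CH^g(A\times A)$ be the projector onto this last summand. It commutes with $\iota$. In cohomology it is the orthogonal projection onto $P$, so it and its transpose both fix $[\omega]$.

The projector $e$ kills each monomial \eqref{eqmon}. Indeed, $[n]^*$ acts on the monomial by $n^{2g-2-m}$, which settles all cases except $m=g-2$. In that case the monomial is $\theta$ times a class belonging to $h^{g-2}(A)$.

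Let $u:M(B')(1)[2]\to M(\T)$ be the morphism given by the pull-back of $Z$. We have just seen that $e\circ j\circ u=0$. Furthermore,
\[
F^gH^{g-1}\bigl(M(B')(1)[2]\bigr)_\bC=F^{g-1}H^{g-3}(B',\bC)=0.
\]
By Proposition \ref{propcrit} and Lemma \ref{lemlevel}, $u^*$ vanishes on $\bK^{g-2,1}$.

On the other hand, by hypothesis there is $\alpha\in\bK^{g-2,1}$ such that $Z^*\alpha$ is the class of a nonzero holomorphic $(g-3)$-form on $B$. This form pulls back to a nonzero holomorphic form on a smooth projective compactification of $B'$ which maps to $B$. By the degeneration of the logarithmic Hodge spectral sequence, its class in $H^{g-3}(B',\bC)$ is nonzero. This class is $u^*\alpha$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor45}}
By \cite{IvS} for $g=4$ and \cite{ITW} for $g=5$, there is a family of curves on a general $\T$ such that the image of its Abel--Jacobi map, together with $j^*H^{g-1}(A)$, spans $H^{g-1}(\T)$. Take a smooth projective model of the base. By duality, the transposed map is injective on $\bK$. As $\bK^{g-2,1}\neq0$, Theorem \ref{thmcurves} applies to some connected component $B$ of the base.

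Fix $b_0\in B$. The cycles $j_*(Z_b-Z_{b_0})$ are algebraically trivial, and they represent uncountably many classes modulo $D^{g-1}(A)$. A $\bQ$-vector space of countable dimension is countable, so their span has uncountable dimension. \qed

\end{document}
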